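\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\vskip.3cm\noindent\underline{#1}}

\begin{document}

\begin{center}
{\huge\textbf{On the Black Hole Slices of \\[2mm] Kaluza's Theory}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm
\begin{abstract}
The field equations of Kaluza's original theory with constant dilaton are solved completely for slices with
Schwarzschild, Kerr, Taub--NUT or Kerr--NUT geometry of positive mass. No symmetry, analyticity or boundary
condition is imposed on the electromagnetic potential. It is shown that the potential must be a Killing vector,
with one exception: on the Schwarzschild slice a constant multiple of the radial free-fall velocity may be added.
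As an application, it is shown that in the associated vector--tensor theory every stationary axisymmetric stealth
field on Kerr spacetime is a Killing vector.
\end{abstract}

\section{Introduction}

In Kaluza's original theory \cite{kaluza}, spacetime is a slice of a five-dimensional vacuum and the electromagnetic
potential is the shift vector of the slicing. Ivanov and Prodanov \cite{ip1} observed that, for constant dilaton,
Einstein's equations acquire a ghost energy-momentum tensor which can cancel that of the Maxwell field. They
gave the example of a Schwarzschild slice carrying a Coulomb field, and later added Kerr and Taub--NUT examples
\cite{ip2}. The same cancellation occurs in a vector--tensor (bumblebee) theory, where such fields are
called {\it stealth}. There, Xu, Liang and Shao \cite{xls} found static spherical solutions which include a non-Killing
potential on Schwarzschild spacetime (see also \cite{fan}). Xu, Mai and Liang \cite{xml} found a stealth field on Kerr
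spacetime and reported that the Newman--Janis algorithm gives no rotating version of the non-Killing potential.
Kubiz\v{n}\'ak, Mann and Mili\v{c}ka \cite{kmm} proved that every Killing vector is a stealth field, extending the
test-field construction of Papapetrou and Wald \cite{wald}.

These works construct solutions, from a symmetry or from an ansatz. We prove the converse: on the whole Kerr--NUT
family, Kaluza's equations have no other solutions, even locally and even among time-dependent fields without
symmetry. The proof continues the flow of the potential to complex values of its parameter, where the
hidden symmetry of the slice prevents the Weyl scalar from vanishing. We then find all the corresponding
five-dimensional geometries. We also show that the stationary axisymmetric extension sought in \cite{xml} does not
exist on the Kerr metric, in the vector--tensor theory itself.

\section{Spacetime Structure}

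Kaluza's five-dimensional metric is
\begin{equation}\label{G}
G=h_{ij}(dy^i+B^idx)(dy^j+B^jdx)+N^{-2}dx^2 .
\end{equation}
The slice metric $h$ and the potential $B$ are smooth and independent of $x$, and the dilaton $N$ is constant. We write
$\la\,,\ra$ and $|\cdot|^2$ for the scalar product and the (indefinite) square given by $h$. Vectors and
covectors are identified by $h$ unless another metric is named.

The slice is a connected open subset of the Kerr--NUT spacetime \cite{gp}:
\begin{align}\label{kn}
h={}&-\frac{\Delta}{\Sigma}\bigl[dt-(a\sin^2\theta-2\ell\cos\theta)d\varphi\bigr]^2
+\frac{\sin^2\theta}{\Sigma}\bigl[a\,dt-(r^2+a^2+\ell^2)d\varphi\bigr]^2\nonumber\\
&+\Sigma\Bigl(\frac{dr^2}{\Delta}+d\theta^2\Bigr),
\end{align}
where $z=\ell+a\cos\theta$, $\Sigma=r^2+z^2$ and $\Delta=r^2-2mr+a^2-\ell^2$. We take $m>0$, arbitrary $a$ and $\ell$,
and $\Delta\Sigma\sin\theta\ne0$. In the Schwarzschild case $a=\ell=0$ we take $r>0$. With
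$Y=a^2-(z-\ell)^2$, $\zeta=r+iz$ and $M=m+i\ell$, one has
\begin{gather}
|dr|^2=\Delta/\Sigma,\qquad |dz|^2=Y/\Sigma,\qquad \la dr,dz\ra=0,\label{grad}\\
|d\zeta|^2=-h_{tt}=1-M/\zeta-\bar M/\bar\zeta ,\label{dzeta}
\end{gather}
where the square in (\ref{dzeta}) is complex bilinear.

We need two known properties of (\ref{kn}). First, $\Psi_2=-M/\zeta^3$ \cite{gp}. The quadratic and cubic
invariants of the self-dual Weyl tensor can therefore be normalized as
\begin{equation}\label{IJ}
I=M^2\zeta^{-6},\qquad J=M^3\zeta^{-9}.
\end{equation}
Second, there is a two-form $\Phi$, the principal tensor \cite{fkk}, with
\begin{equation}\label{cky}
\nabla_i\Phi_{jk}=h_{ij}\xi_k-h_{ik}\xi_j,\qquad \xi=\p_t .
\end{equation}
The endomorphism $\Phi^2$ equals $r^2$ on the plane of the principal null directions and $-z^2$ on the orthogonal plane,
which contains $dz$. Thus $\zeta^2$ is a linear combination of $\Phi_{ij}\Phi^{ij}$ and $\Phi_{ij}{*\Phi}^{ij}$.
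Since $\xi$ is Killing, $\nabla\nabla\xi$ is a contraction of the curvature with $\xi$. So the triple
$(\Phi,\xi,\nabla\xi)$ obeys a closed {\it linear} first-order system.

For $a\ne0$, the coordinates $y^1=t-(a^2+\ell^2)\varphi/a$ and $y^2=-\varphi/a$ give
\begin{equation}\label{carter}
h=\Sigma\Bigl(\frac{dr^2}{\Delta}+\frac{dz^2}{Y}\Bigr)+g,\quad
g=\frac{Y(dy^1+r^2dy^2)^2-\Delta(dy^1-z^2dy^2)^2}{\Sigma}.
\end{equation}
Here $\det g=-\Delta Y$. The polynomials $\Sigma g_{11}$, $\Sigma g_{12}$, $\Sigma g_{22}$ in $(r,z)$ have degrees $2,3,6$,
so the three components of $g$ are linearly independent functions. For $a=0$,
\begin{equation}\label{nut}
h=\frac{dr^2}{f}-f\sigma^2+\Sigma\,d\Omega^2,\qquad f=\frac{\Delta}{\Sigma},\qquad \sigma=dt+2\ell\cos\theta\,d\varphi .
\end{equation}

\section{Field Equations of Kaluza's Theory}

Let $K$ be the endomorphism with $K_{ij}=\nabla_{(i}B_{j)}$, and let $H=\tr K$. The extrinsic curvature of the slice is
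$-NK$. When $h$ is Ricci-flat, the tangential part of the five-dimensional Ricci tensor is
$-N^2(\Lie_BK+HK)$. The normal component of the Einstein tensor is $\frac12N^2(H^2-\tr K^2)$, and the mixed
components are given by the Codazzi equation. Hence (\ref{G}) is a vacuum exactly when
\begin{align}
\Lie_BK+HK&=0,\label{E1}\\
\tr K^2&=H^2,\label{E2}\\
\nabla_iK^i{}_j-\p_jH&=0 .\label{E3}
\end{align}
The last equation is Maxwell's equation $\nabla^iF_{ij}=0$ for $F=dB$. In \cite{ip1} the remaining ones are written as
the cancellation $T^{\rm EM}_{ij}+T^{\rm G}_{ij}=0$ and a gauge-fixing condition.

\head{Example 1} (Killing potentials \cite{ip1,ip2,kmm}). If $B$ is Killing, then $K=0$ and all three equations hold.

\head{Example 2} (free fall). On the Schwarzschild slice let
\begin{equation}\label{U}
U_\pm=f^{-1}\p_t\pm\sqrt{2m/r}\;\p_r .
\end{equation}
Time reversal exchanges $U_+$ and $-U_-$. In Lema\^{\i}tre coordinates,
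\begin{equation}\label{lem}
h=-dT^2+\frac{2m}{r}dL^2+r^2d\Omega^2,\qquad D\equiv L-T=\frac{2r^{3/2}}{3\sqrt{2m}},
\end{equation}
one has $U_-=\p_T=-dT$ and $\p_t=\p_T+\p_L$. Let $B$ be a Killing vector plus $\nu U_-$, with $\nu$ constant. Then
$K=H\,{\rm diag}(0,-\frac13,\frac23,\frac23)$ and $H=-\nu/D$, so (\ref{E2}) holds. The Killing vectors preserve $U_-$ and hence
$K$, and $B(H)=-H^2$, so (\ref{E1}) holds. Equation (\ref{E3}) holds because $U_-$ is a gradient. When the Killing part is
a multiple of $\p_t$, this is the potential of \cite{xls}, in the special case given in equation (27) of \cite{xml}.

\vskip.3cm
The next three sections show that these examples exhaust the solutions.

\head{Theorem}. {\it Let $B$ be a smooth vector field on a connected open subset of {\rm(\ref{kn})}. If $(a,\ell)\neq(0,0)$,
then $B$ solves {\rm(\ref{E1})--(\ref{E3})} if and only if it is Killing. If $a=\ell=0$, it solves them if and only if
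$B-\nu U_+$ or $B-\nu U_-$ is Killing for some constant $\nu$.}

\section{Integration along the Potential}

We will first determine $K$ on a dense open set, so we may pass to smaller open sets whenever convenient. The equations are
invariant under $B\to-B$. We may therefore assume that $H>0$ or $H\equiv0$, and that the algebraic type of $K$, including
multiplicities, is constant.

Recall the possible types of a self-adjoint endomorphism in Lorentzian signature \cite{exact}. It may be real diagonalizable.
It may have one simple pair of non-real eigenvalues, belonging to a timelike plane. Otherwise it has real eigenvalues and one
Jordan block, of size two or three, whose eigenvector is null.

A subscript $x$ will denote pull-back by the flow of $B$ through parameter $x$. Then $\p_xh_x=2h_xK_x$, and
$\p_xK_x=-H_xK_x$ by (\ref{E1}). Hence $K_x=K/(1+xH)$. Put
\begin{equation}
(P,\,s,\,\eta)=\begin{cases}\bigl(K/H,\ \log(1+xH),\ -dH/H\bigr), & H>0,\\ (K,\ x,\ 0), & H\equiv0 .\end{cases}
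\end{equation}
With $d$ the differential on the slice at fixed $x$, we obtain
\begin{equation}\label{hx}
h_x=h\,e^{2sP},\qquad ds=(e^{-s}-1)\,\eta .
\end{equation}
If $H>0$, then $\tr P=\tr P^2=1$ and $\eta(B)=H\neq0$. This is the generalized Kasner form of \cite{lk}, which is exact here.
If $H\equiv0$, then $\tr P=\tr P^2=0$.

Fix a point of the slice. By (\ref{hx}), the components of $h_x^{\pm1}$ and all their derivatives at this point are
{\it exponential polynomials} in $s$, that is, finite sums of terms $Cs^je^{\mu s}$. We call the numbers $\mu$ exponents.
The connection, the curvature and $I_x$ are then exponential polynomials too. They extend to all complex $s$, however
small the domain of $B$ may be, and $h_x$ is Lorentzian for every real $s$. Any local identity of the Kerr--NUT geometry holds
for the pulled-back fields when $x$ is small. If both of its sides are entire in $s$, it holds for all $s$.

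On pulled-back tensors $\p_x=\Lie_B$. The linear system for $(\Phi,\xi,\nabla\xi)$ therefore becomes a linear ordinary
differential equation in $s$ at the fixed point, with entire coefficients. So $\Phi_x$ and $\zeta_x^2$ are entire. Now
(\ref{IJ}) gives
\[
I_x\,(\zeta_x^2)^3=M^2\ne0 .
\]
Thus the exponential polynomial $I_x$ has no zeros. By Hadamard's theorem, an entire function of exponential type without
zeros is a single exponential \cite{boas}. We conclude that
\begin{equation}\label{key}
\zeta_x=\zeta\,e^{\lambda s}
\end{equation}
for a smooth function $\lambda$ on the slice.

Put $u=1/\zeta_x$, $\bar u=1/\bar\zeta_x$ and $\alpha=d\log\zeta_x$. With $\gamma=d\log\zeta-\lambda\eta$, equations
(\ref{hx}), (\ref{key}) and (\ref{dzeta}) give
\begin{gather}
\alpha=\gamma+s\,d\lambda+\lambda e^{-s}\eta,\label{alpha}\\
h_x^{-1}(\alpha,\alpha)=u^2-Mu^3-\bar Mu^2\bar u .\label{norm}
\end{gather}
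The exponents on the left of (\ref{norm}) have the form $-2p-j$, where $p$ is an eigenvalue of $P$ and $j\in\{0,1,2\}$.
Their imaginary parts take at most two non-zero values. The exponents on the right are $-2\lambda$, $-3\lambda$ and
$-2\lambda-\bar\lambda$. For non-real $\lambda$ they would supply three such values. Hence $\lambda$ is real, and
$z_x=ze^{\lambda s}$.

Suppose $z\neq0$. For every real $s$ we have $\Phi_x^2\,dz_x=-z_x^2\,dz_x$. If $dz_x$ were timelike for $h_x$, then
$\Phi_x\,dz_x$ would be a timelike covector orthogonal to it, which is impossible. So (\ref{grad}) gives
$|z_x-\ell|\le|a|$ for all real $s$, and this forces $\lambda=0$. When $(a,\ell)\ne(0,0)$, the set $z\ne0$ is dense.
Therefore {\it $\lambda$ can be non-zero only on the Schwarzschild slice}.

\section{Potentials Preserving the Weyl Scalar}

Assume that $\lambda=0$ on an open set, so that $B(r)=B(z)=0$. We show that $K=0$ there.

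By (\ref{grad}), the values of $h_x^{-1}$ on $dr$ and $dz$ do not depend on $x$. Expanding (\ref{hx}), we find
\[
\la dr,P^jdr\ra=\la dr,P^jdz\ra=\la dz,P^jdz\ra=0\qquad(j\ge1).
\]
The vectors $P^jdr$ and $P^jdz$, $j\geq1$, thus span a totally null invariant subspace orthogonal to $dr$ and $dz$.
Its dimension is at most one. So either $K\,dr=K\,dz=0$, or both vectors are multiples of a null eigenvector $v$
tangent to the level sets of $r$ and $z$. We write $A=\nabla_vv$.

\head{Case 1}: $a\ne0$.

Use (\ref{carter}), with $b,c\in\{r,z\}$ and $I,J\in\{1,2\}$. Then $B=B^I\p_I$ and $2K\p_b=(\p_bB^I)\p_I$.

Suppose that $K\p_b=\mu_bv$ with $\mu\ne0$. The $(y^1,y^2)$-plane contains a null vector, so the $(r,z)$-plane is spacelike.
We can normalize $v$ so that $v^I$ depends only on $r$ and $z$. Then $A_b=v_I\p_bv^I$. If $Kv=kv$, the eigenvalues of $K$ are
$k,k,0,0$, and (\ref{E2}) gives $k=0$. Thus $H=0$, and $K$ is $v\otimes\mu+\mu\otimes v$ plus a multiple of $v\otimes v$.

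Contracting (\ref{E3}) with $v$ gives $\mu^bA_b=0$. Contracting the integrability condition of $\p_bB^I=2\mu_bv^I$ with
$v_I$ gives $\mu_{[b}A_{c]}=0$. Hence $A_b=0$, so $\p_bv^I$ is parallel to $v^I$ and the ratio $v^1:v^2$ is constant.
Then $g_{IJ}v^Iv^J=0$ contradicts the linear independence of the $g_{IJ}$.

Consequently $\p_bB^I=0$, and the matrix $Q^I{}_J=\p_JB^I$ is independent of $r$ and $z$. The only components of $K$ form
the symmetric part of $gQ$, whose determinant vanishes by (\ref{E2}). This means that
\[
-4\Delta Y\det Q=\bigl[g_{11}Q^1{}_2+g_{12}(Q^2{}_2-Q^1{}_1)-g_{22}Q^2{}_1\bigr]^2 .
\]
For fixed $y^I$ this is an identity of rational functions of $(r,z)$. Since $Y$ has simple zeros, $\det Q=0$. The bracket
then vanishes, so $Q$ is a multiple of the identity and hence zero. Thus the $B^I$ are constant and $K=0$.

\head{Case 2}: $a=0$ and $K\,dr\ne0$.

We show that this case is empty. The level sets of $r$ in (\ref{nut}) contain a null vector, so $f>0$. Let $n=\sqrt f\,\p_r$
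and $v=Pn$. Choose a unit vector $w$ orthogonal to $n$ and $v$. Then $Pv=pv$ and $Pw=p'w+bv$, and the eigenvalues of $P$
are $p,p,p',0$. The trace conditions leave
\[
(p,p')=(\tfrac23,-\tfrac13)\ \text{or}\ (0,1)\quad\text{if }H>0,\qquad (p,p')=(0,0)\quad\text{if }H\equiv0 .
\]
If $H>0$, we make $b=0$ by adding a multiple of $v$ to $w$. Put $A_n=\la A,n\ra$, $A_w=\la A,w\ra$ and
$\rho=\la\nabla_wv,w\ra$. Since $\nabla_nn=0$, the contraction of (\ref{E3}) with $v$ reads
\begin{equation}\label{mom}
A_n+bA_w=(p-p')\rho+(1-p)\,\eta(v).
\end{equation}

The second fundamental form of the level sets is $\chi=\chi_1h+\chi_2\,\sigma^2$, where $\chi_1$ depends only on $r$ and
$\chi_2=-\frac12\sqrt f\,\Sigma\,(f/\Sigma)'$. Away from finitely many radii, $A_n=-\chi(v,v)=-\chi_2\,\sigma(v)^2\ne0$.
Since $\chi-\chi_1h$ has rank one,
\begin{equation}\label{rank}
\chi_x(v,v)\,\bigl[\chi_x(w,w)-\chi_1e^{2p's}\bigr]=\chi_x(v,w)^2 ,
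\end{equation}
where $v$ and $w$ are kept fixed as $x$ varies. By (\ref{hx}), $n_x=n+cv$, with $c=(e^{-2ps}-1)/p$ for $p\ne0$ and $c=-2s$
for $p=0$. Also $h_x(v,\cdot)=e^{2ps}v$ and $h_x(w,\cdot)=e^{2p's}(w+2bsv)$. From $\chi_x=\frac12\Lie_{n_x}h_x$ we get
\begin{align*}
\chi_x(v,v)&=-A_ne^{2ps},\\
2\chi_x(v,w)&=e^{2p's}(C_1-2bsA_n)+e^{2ps}(C_2+cA_w),\\
\chi_x(w,w)&=e^{2p's}\bigl[C_3+c\rho+2bs(C_2+cA_w)+p'(e^{-s}-1)\,\eta(n+cv)\bigr].
\end{align*}
Here $C_1=-\la[n,v],w\ra$, $C_2=-\la[n,w],v\ra$ and $C_3=-\la[n,w],w\ra$.

If $H\equiv0$, the coefficient of $s^2$ in (\ref{rank}) gives $(A_w-bA_n)^2=0$. Then (\ref{mom}) gives $(1+b^2)A_n=0$,
a contradiction.

If $H>0$, divide (\ref{rank}) by $e^{2(p+p')s}$. The exponents on the left lie in $\{0,-1,-\frac43,-\frac73\}$. If the
right-hand side were non-zero, its largest exponent would be $2$, $-\frac23$ or $-2$. So both sides vanish. The functions
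$1$, $e^{-s}$, $c$ and $ce^{-s}$ are linearly independent, and therefore $\eta(v)=\rho=0$. Now (\ref{mom}) gives $A_n=0$, again
a contradiction.

\head{Case 3}: $a=0$ and $K\,dr=0$.

Now the components of $B$ are independent of $r$. Let $E_1,E_2$ be annihilated by $dr$ and $\sigma$, and orthonormal
for $d\Omega^2$. The quantities
\begin{gather*}
k=(\Lie_B\sigma)(\p_t),\qquad \sigma_I=(\Lie_B\sigma)(E_I),\\
X_I=(\Lie_Bd\Omega^2)(\p_t,E_I),\qquad S_{IJ}=\tfrac12(\Lie_Bd\Omega^2)(E_I,E_J)
\end{gather*}
do not depend on $r$, and neither does $H=k+\tr S$. Equation (\ref{E2}) and the radial component of (\ref{E3}) become
\[
k^2+\tr S^2-\sum_I\frac{(\Sigma X_I-f\sigma_I)^2}{2f\Sigma}=H^2,\qquad k\,\frac{f'}{f}+\tr S\;\frac{\Sigma'}{\Sigma}=0 .
\]
Since $\Sigma/f$ is not constant, the first equation gives $X_I=\sigma_I=0$. Since $f'/f$ and $\Sigma'/\Sigma$ are linearly
independent, the second gives $k=\tr S=0$. The first then reduces to $\tr S^2=0$. Hence $K=0$.

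\vskip.3cm
Together with the previous section, this proves the theorem for $(a,\ell)\ne(0,0)$.

\section{Potentials on the Schwarzschild Slice}

It remains to consider $a=\ell=0$ on an open set where $\lambda\ne0$. Now $u=e^{-\lambda s}/r$, and (\ref{norm}) is
\begin{equation}\label{sn}
h_x^{-1}(\alpha,\alpha)=u^2-2mu^3 .
\end{equation}
In particular, {\it $\alpha$ is timelike for some real $s$}. Comparing exponents also gives
\begin{equation}\label{res}
2\lambda=2p+j,\qquad3\lambda=2\tilde p+\tilde\jmath
\end{equation}
for some eigenvalues $p,\tilde p$ of $P$ and some $j,\tilde\jmath\in\{0,1,2\}$.

\head{Step 1}: $H>0$, $P$ is real diagonalizable, and $\lambda$ is constant.

If $P$ had non-real eigenvalues, (\ref{sn}) would force the components of $\alpha$ along their eigenvectors to vanish.
Then $\alpha$ would lie in a spacelike plane for all real $s$. So the eigenvalues are real. If $H\equiv0$, they all vanish
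and the left side of (\ref{sn}) is a polynomial in $s$, which is impossible. Hence $H>0$ and the eigenvalues satisfy
\begin{equation}\label{kas}
\textstyle\sum p_i=\sum p_i^2=1 .
\end{equation}
They lie in $[-\frac12,1]$. The endpoints occur only in the spectra $(-\frac12,\frac12,\frac12,\frac12)$ and $(1,0,0,0)$.

Suppose that $P$ has a Jordan block, with null eigenvector $v$. Two eigenvalues then coincide, and (\ref{kas}) confines the spectrum
to a circle. Each relation $6p-4\tilde p=2\tilde\jmath-3j$ allowed by (\ref{res}) holds at no more than two points of that
circle. So $\lambda$ takes finitely many values, and $d\lambda=0$. The highest power of $s$ in (\ref{sn}) now gives
$\alpha(v)=0$, so $\alpha$ is never timelike. Hence $P$ is diagonalizable.

The terms containing $s^2$ and $s$ in (\ref{sn}) now give $h_x^{-1}(d\lambda,d\lambda)=0$ and $h_x^{-1}(d\lambda,\alpha)=0$.
A non-zero null covector cannot be orthogonal to a timelike one, so $d\lambda=0$.

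Put $\tau=e^s$, so that $d\tau=(1-\tau)\eta$. In an eigenframe of $P$, the $h_x$-orthonormal components of $\alpha$ are
\begin{equation}\label{comp}
\alpha_i=\tau^{-p_i}(\gamma_i+\lambda\eta_i/\tau).
\end{equation}

\head{Step 2}: $\lambda$ is not an integer.

By (\ref{res}), $-1\le3\lambda\le4$, so only $\lambda=1$ has to be excluded. In that case (\ref{sn}) has a term $\tau^{-3}$
and no term $\tau^{-4}$. By (\ref{comp}), this is impossible for the spectrum $(1,0,0,0)$. For any other spectrum, the coefficient
of $\tau^{-3}$ is $|\eta_{1/2}|^2$, where $\eta_{1/2}$ is the part of $\eta$ with eigenvalue $\frac12$. So
$|\eta_{1/2}|^2\neq0$. On the other hand, the Schwarzschild identity $\Box\log r=r^{-2}$ pulls back to
\[
\tau^{-1}\,\nabla_i\bigl[\tau^{1-2P}(\gamma+\eta/\tau)\bigr]^i=r^{-2}\tau^{-2}.
\]
The coefficient of $\tau^{-3}$ on the left is $-|\eta_{1/2}|^2$, a contradiction.

\head{Step 3}: splitting of $\alpha$.

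Group the eigenspaces by the value of $2p$ modulo $1$. After shrinking the open set, the grouping is the same at all points.
Different groups cannot cancel in (\ref{sn}). Let $E'$ and $E''$ be the groups with $2p\equiv2\lambda$ and
$2p\equiv3\lambda$; they are distinct by Step 2. Denoting projections by primes, we have
\begin{equation}\label{split}
h_x^{-1}(\alpha',\alpha')=u^2,\qquad h_x^{-1}(\alpha'',\alpha'')=-2mu^3 .
\end{equation}
Thus $E''$ contains a timelike vector and the other groups are spacelike. The parts of $\alpha$ outside $E'\oplus E''$ have
zero norm and so vanish. In particular, $\eta=\eta'+\eta''$.

Each component (\ref{comp}) of $\alpha'$ is bounded by $u$ for all $\tau>0$, so it is a multiple of $\tau^{-\lambda}$. Therefore
\begin{equation}\label{prime}
P\gamma'=\lambda\gamma',\qquad P\eta'=(\lambda-1)\eta',\qquad\la\gamma',\eta'\ra=0,
\end{equation}
and $\lambda$ or $\lambda-1$ is an eigenvalue.

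We claim that {\it if $\lambda$ is rational, then}
\begin{equation}\label{single}
\eta''=0,\quad P\gamma''=\tfrac32\lambda\,\gamma''\qquad\text{or}\qquad
\gamma''=0,\quad P\eta''=(\tfrac32\lambda-1)\,\eta'' .
\end{equation}
For $\dim E''=1$ this follows from (\ref{comp}) and (\ref{split}). If $\dim E''=3$, then (\ref{kas}) shows that $11\lambda$
is an integer and that $31\lambda^2+j_1\lambda+j_2=0$ for some integers $j_1,j_2$. The denominator of $\lambda$ then divides both
$11$ and $31$, contrary to Step 2.

Let $\dim E''=2$, with components $\alpha_0$ (timelike) and $\alpha_1$. Then $(\alpha_0+\alpha_1)(\alpha_0-\alpha_1)=2mu^3$.
Comparing highest and lowest powers shows that $\alpha_0\pm\alpha_1=C_\pm\tau^{-3\lambda/2\pm\delta}$ with $C_\pm\ne0$.
If $\delta\ne0$, both components contain both powers, and (\ref{comp}) gives $p_0=p_1=\frac12(3\lambda-1)$. If $\delta=0$ and
(\ref{single}) fails, the two eigenvalues are $\frac32\lambda$ and $\frac32\lambda-1$.

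So if (\ref{single}) fails, the eigenvalues on $E''$ are $\frac12(3\lambda-1\pm\epsilon)$ with $\epsilon\in\{0,1\}$. The other
two are $\lambda,\,2-4\lambda$ or $\lambda-1,\,3-4\lambda$. Equation (\ref{kas}) becomes
\[
43\lambda^2-38\lambda+7+\epsilon=0\qquad\text{or}\qquad43\lambda^2-58\lambda+19+\epsilon=0 .
\]
The four discriminants are $240$, $68$, $96$ and $-76$. None is a square, which proves the claim.

\head{Step 4}: $\alpha''$ is the direction of free fall.

Let $\omega=(r_x^3/2m)^{1/2}\alpha''$. Let $U$ and $Z$ be the $h_x$-duals of $\omega$ and $r_x^2\alpha'$. By (\ref{split}) and
(\ref{prime}), $U$ is a unit timelike vector and
\begin{equation}\label{UZ}
U(r_x)=-\sqrt{2m/r_x},\qquad Z=r^2(\gamma'+\lambda\tau\eta').
\end{equation}
Let $q=r^2d\Omega^2=h-\Phi^2/r^2$. Schwarzschild's metric satisfies
\[
\nabla\nabla r=\frac{m}{r^2}\,h+\frac1r\Bigl(1-\frac{3m}{r}\Bigr)q .
\]
Pull this back and evaluate it on $(U,U)$. By (\ref{UZ}), $U(U(r_x))=-m/r_x^2$, and the acceleration of $U$ is
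$d\omega(U,\cdot)$. The result is
\begin{equation}\label{photon}
-d\omega(U,Z)=(1-3mu)\,q_x(U,U).
\end{equation}
Since $q_x(U,U)$ is entire in $s$, the right side vanishes at $s=s_0+2\pi ij/\lambda$ for every integer $j$, where
$re^{\lambda s_0}=3m$. The left side is a Laurent polynomial in $\tau$, because $\tau^{-3\lambda/2}d\omega$,
$\tau^{3\lambda/2}U$ and $Z$ are. If $\lambda$ is irrational, this Laurent polynomial has infinitely many zeros and so vanishes.

If $\lambda$ is rational, (\ref{single}) gives $\omega=\tau^p\omega_0$ and $U=\tau^{-p}\omega_0$, where $p$ is constant and
$\omega_0$ is independent of $x$. Then
\[
d\omega(U,Z)=r^2\bigl[d\omega_0+p(\tau^{-1}-1)\,\eta\wedge\omega_0\bigr](\omega_0,\ \gamma'+\lambda\tau\eta').
\]
As $\gamma'$ is orthogonal to $\eta$ and $\omega_0$, this is affine in $\tau$, and it is constant if $\eta'=0$. It therefore
vanishes identically, unless $\eta'\ne0$ and $1/\lambda$ is an integer. In that case $\lambda-1\ge-\frac12$ by (\ref{prime}), so
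$\lambda=\frac12$ and the spectrum is $(-\frac12,\frac12,\frac12,\frac12)$. But then $E''=0$, which is impossible.

Thus $q_x(U,U)=0$ in all cases, and $U$ is radial. The only radial unit timelike vectors with the radial velocity
(\ref{UZ}) are $U_-$ and $-U_+$. After a time reversal if necessary, continuity in $x$ gives $\omega=-dT_x$.

\head{Step 5}: integration.

The forms $r_x^{3/2}\alpha''$ and $r_x^{3/2}\alpha=r_x^{1/2}dr_x$ are closed, and hence so is $r_x^{3/2}\alpha'$.
If $\eta''=0$, the lowest power of $\tau$ in $d(r_x^{3/2}\alpha'')=0$ gives $\eta'\wedge\gamma''=0$. This is impossible, since the
two factors are non-zero and lie in different groups. In the same way $\eta'\ne0$. The coefficient of $\tau^{3\lambda/2-2}$ then gives
\[
(\tfrac32\lambda-1)\,\eta'\wedge\eta''=0,\qquad\text{so that}\qquad\lambda=\tfrac23 .
\]
The second alternative in (\ref{single}) now applies. It shows that $K\p_T=0$ and that $dT_x$ is independent of $x$.

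In the coordinates (\ref{lem}) write $B=B^T\p_T+B^L\p_L+X$, with $X$ tangent to the spheres. We have just shown that $B^T$ is
constant and that $B^L$ and $X$ are independent of $T$. By (\ref{key}), $B(r)=\frac23Hr$, so $H=(B^L-B^T)/D$. Let
$S$ be half the Lie derivative of the metric of the unit sphere along $X$, and let $I,J$ refer to an orthonormal frame of that
sphere. The orthonormal components of $K$ are
\[
K_{LL}=\p_LB^L-\tfrac13H,\quad K_{IJ}=S_{IJ}+\tfrac23H\delta_{IJ},\quad
K_{LI}=\frac{\p_IB^L}{3D}+\frac{3D}{4}\,\p_LX_I .
\]
Equation (\ref{E2}) becomes
\[
(\p_LB^L)^2+\tr S^2+\tfrac23H\,(2\tr S-\p_LB^L)+2\sum_IK_{LI}^2=0 .
\]
At fixed $L$ and fixed angles, this is an identity in $D$. The coefficients of $D^{\pm2}$ give $\p_LX=0$ and $\p_IB^L=0$.
The constant term then gives $\p_LB^L=0$ and $S=0$. So $B^L$ is constant, $X$ is a rotation, and
\[
B=B^L\p_t+X+(B^T-B^L)\,U_- .
\]

\vskip.2cm
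Combining this with the previous section, we find that $K=\nu\nabla U_\pm$ locally on a dense open set, with $\nu$ constant
and possibly zero. The smooth function $r^3H^2$ equals $\frac92m\nu^2$ there. Its gradient vanishes on a dense set, so $|\nu|$ is
the same everywhere. If $\nu\ne0$, the four tensors $\pm|\nu|\nabla U_+$ and $\pm|\nu|\nabla U_-$ are distinct at each point. By
continuity and connectedness, $K$ equals one of them throughout. This completes the proof of the theorem.

\section{Applications}

The theorem lists all the electromagnetic fields which the ghost tensor can compensate on these slices. They are the fields
$F=d\xi$ of \cite{wald}, with $\xi$ any Killing vector. On a Kerr or Schwarzschild slice only the field of a charge and
an asymptotically uniform magnetic field remain. For $B=\beta\p_t$ the charge is $2m\beta$, as in \cite{ip1}. Independent
multipoles and electromagnetic radiation are excluded.

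The theorem also determines the five-dimensional geometry. The Killing part of $B$ is removed from (\ref{G}) by moving
the coordinates along its flow. So for $(a,\ell)\ne(0,0)$, the metric $G$ is always locally the product of the slice with a line.
For the Schwarzschild slice there remains, up to time reversal,
\[
G=N^{-2}dx^2-(dT+\nu\,dx)^2+\bigl(dr+\sqrt{2m/r}\;dT\bigr)^2+r^2d\Omega^2 .
\]
Let $\Gamma=1-N^2\nu^2$. For $\Gamma\ne0$, completing the square turns the first two terms into
$\Gamma N^{-2}d\tilde x^2-dT^2/\Gamma$. If $\Gamma>0$, rescaling $T$ shows that $G$ is a black string of mass parameter
$\Gamma m$, although every slice has mass $m$. If $\Gamma<0$, it is the product of a time axis with the Riemannian
Schwarzschild metric of mass $\Gamma m$. If $\Gamma=0$, it is the pp-wave
$-2\,dT\,d\tilde x+(2m/r)\,dT^2+dr^2+r^2d\Omega^2$. The charge enters none of these geometries.

\vskip.3cm
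We now turn to the vector--tensor theory. If $N^2=2\kappa$ is fixed {\it before} the variation, the five-dimensional
Einstein--Hilbert Lagrangian becomes, up to a constant factor and a divergence,
\begin{equation}\label{bee}
\frac{R}{2\kappa}-\frac14F_{ij}F^{ij}+R_{ij}B^iB^j .
\end{equation}
This is the theory of \cite{xml,kmm}. Its equations leave the normal component of the five-dimensional Einstein tensor free.
For Ricci-flat $h$ they consist of (\ref{E3}) and
\begin{equation}\label{dust}
\Lie_BK+HK=\tfrac16\,\mathcal C\,{\bf 1},\qquad\mathcal C=H^2-\tr K^2 .
\end{equation}
They reduce to Kaluza's equations when $\mathcal C=0$.

\head{Proposition}. {\it Let $a\ne0$. Every solution of the theory {\rm(\ref{bee})} with metric {\rm(\ref{kn})}, for which $B$ commutes
with $\p_t$ and $\p_\varphi$, has $B=\beta\,\p_t+\beta'\p_\varphi$ with constant $\beta$ and $\beta'$.}

\vskip.3cm
By the theorem and Case 1, it suffices to prove that $\mathcal C=0$. Otherwise we can choose a point at which $\mathcal C$, $rz$,
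$h_{tt}$ and ${\rm Re}(\zeta/M)-\frac32$ are all non-zero.

Equation (\ref{dust}) gives $B(\mathcal C)=-H\mathcal C$ and $B(H)=\frac23\mathcal C-H^2$. It integrates like the
Heckmann--Sch\"ucking dust model \cite{hs}. Put $V=1+Hx+\frac13\mathcal Cx^2$ and $K^\circ=K-\frac14H{\bf 1}$. Now define
$s=\int_0^xdx/V$ and $W=V^{-1/2}$. With $\delta^2=\frac14H^2-\frac13\mathcal C$, we find
\[
h_x=W^{-1}h\,e^{2sK^\circ},\qquad W=\cosh\delta s-\frac H2\,\frac{\sinh\delta s}{\delta},\qquad xW=\frac{\sinh\delta s}{\delta},
\]
where the limit is understood for $\delta=0$. Since $\mathcal C\ne0$, the function $W$ has zeros in the complex plane, all simple.

At fixed $x$, both $d\log V=(x\,dH+\frac13x^2d\mathcal C)W^2$ and the gradient of $s$, which is minus the $s$-integral of this form,
are exponential polynomials. So are the connection and the curvature $R^i{}_{jkl}$ of $h_x$. Hence $I_x$ and $J_x$ are
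exponential polynomials, and they vanish at the zeros of $W$, because $h_x^{-1}$ does. The linear system for the principal tensor is
regular away from these zeros, so $I_x$ has no others.

Since $B$ commutes with the vectors $\p_I$ of (\ref{carter}), where $\p_1=\p_t$,
\begin{equation}\label{orb}
g_{IJ}(r_x,z_x)=W^{-1}\la\p_I,e^{2sK^\circ}\p_J\ra .
\end{equation}
The function $u^3=J_x/(MI_x)$ is meromorphic. So is $u^2=-h_x^{-1}(\alpha,\alpha)/g_{11}$, where $\alpha=-dI_x/(6I_x)$.
Thus $u$ is meromorphic. As $u^6=I_x/M^2$, it is entire of exponential type and has the same zero set as $W$. The same holds
for $\bar u$.

At a zero of $W$, $\zeta_x$ has a pole, while $\Delta Y=-\det g$ has at most a double pole by (\ref{orb}). Hence exactly one of
$r_x$ and $z_x$ has a pole, and $\zeta_x/\bar\zeta_x\to\pm1$. This ratio is therefore entire and without zeros. An entire quotient
of functions of exponential type has exponential type \cite{boas}, so the ratio is a single exponential. It is not
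constant, since $rz\ne0$. It thus takes the values $\pm1$ simply, and the finiteness of $r_x$ or $z_x$ forces the poles of $\zeta_x$
to be simple. Consequently $u=Ce^{\mu s}W$ with $\mu$ non-real. By (\ref{dzeta}) and (\ref{orb}),
\begin{equation}\label{last}
\la\p_t,e^{2sK^\circ}\p_t\ra=-W+W^2\bigl(MCe^{\mu s}+\bar M\bar Ce^{\bar\mu s}\bigr).
\end{equation}

The left side has at most two non-real exponents, and their coefficients are constant. For real $\delta\ne0$ the right side has
six non-real exponents. For $\delta=0$ it contains $s^2e^{\mu s}$. So $\delta$ is imaginary, and we choose its sign so that
${\rm Im}\,\mu$ and ${\rm Im}\,\delta$ have the same sign. The exponent $\mu+2\delta$ and its conjugate cannot cancel. The
exponents $\mu$ and $\delta$ must then both cancel, which requires $\mu=\delta$.

We may therefore write $W\propto\sin\psi$ and, with a new constant $C$, $u=Ce^{i\psi}\sin\psi$. Here $\psi$ is real for real $s$. The
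coefficient of $e^{i\psi}$ in (\ref{last}) must vanish:
\[
\tfrac i2+\tfrac12MC-\tfrac14\bar M\bar C=0 .
\]
This gives $MC=-\frac23i$ and $\zeta_x/M=\frac32(1+i\cot\psi)$. At $s=0$ this contradicts the choice of the point, and the
proposition follows.

\section{Conclusions}

For constant dilaton, the Kerr--NUT slices of positive mass carry only Killing potentials, together with the free-fall potentials
in the Schwarzschild case. The solutions of \cite{ip1,ip2} thus belong to a finite-dimensional family which is now known to be
complete. Any rotation or NUT charge, however small, removes the free-fall potentials. In the theory (\ref{bee}), the
failure of the Newman--Janis algorithm for these potentials \cite{xml} reflects the absence of any non-Killing stationary
axisymmetric stealth field on the Kerr metric.

We have not treated other Ricci-flat slices or a variable dilaton. For the theory (\ref{bee}), solutions with $\mathcal C\ne0$
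have been excluded only under the hypotheses of the proposition.

\begin{thebibliography}{99}

\bibitem{kaluza} Th. Kaluza, Sitzungsber. Preuss. Akad. Wiss. Berlin, 966 (1921).

\bibitem{ip1} R.I. Ivanov and E.M. Prodanov, {\it On the Field Equations of Kaluza's Theory}, hep-th/0401193.

\bibitem{ip2} R.I. Ivanov and E.M. Prodanov, {\it Haunted Kaluza Universe with Four-dimensional Lorentzian Flat, Kerr, and
Taub--NUT Slices}, hep-th/0507165.

\bibitem{xls} R. Xu, D. Liang and L. Shao, Phys. Rev. D {\bf 107}, 024011 (2023), arXiv:2209.02209.

\bibitem{fan} Z.-Y. Fan, Eur. Phys. J. C {\bf 78}, 65 (2018), arXiv:1709.04392.

\bibitem{xml} R. Xu, Z.-F. Mai and D. Liang, Phys. Lett. B {\bf 875}, 140364 (2026), arXiv:2601.18809.

\bibitem{kmm} D. Kubiz\v{n}\'ak, R.B. Mann and M. Mili\v{c}ka, {\it Proca-type Hair of Rotating Black Holes in Higher Dimensions},
arXiv:2605.23077; {\it From (Hidden) Symmetries to Stealth Solutions}, arXiv:2606.07212.

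\bibitem{wald} A. Papapetrou, Ann. Inst. H. Poincar\'e A {\bf 4}, 83 (1966); R.M. Wald, Phys. Rev. D {\bf 10}, 1680 (1974).

\bibitem{gp} J.B. Griffiths and J. Podolsk\'y, {\it Exact Space-Times in Einstein's General Relativity}, Cambridge University
Press (2009), Chapter 16.

\bibitem{fkk} V.P. Frolov, P. Krtou\v{s} and D. Kubiz\v{n}\'ak, Living Rev. Rel. {\bf 20}, 6 (2017), arXiv:1705.05482.

\bibitem{exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, {\it Exact Solutions of Einstein's Field
Equations}, 2nd ed., Cambridge University Press (2003), Chapter 5.

\bibitem{lk} E.M. Lifshitz and I.M. Khalatnikov, Sov. Phys. Usp. {\bf 6}, 495 (1964).

\bibitem{boas} R.P. Boas, {\it Entire Functions}, Academic Press (1954); B.Ya. Levin, {\it Distribution of Zeros of Entire
Functions}, American Mathematical Society (1964), Chapter I.

\bibitem{hs} O. Heckmann and E. Sch\"ucking, in {\it Gravitation: An Introduction to Current Research}, ed. L. Witten, Wiley (1962).

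\end{thebibliography}

\end{document}
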